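\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\V}{\overline{V}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Quantitative homogenization of the Peierls--Nabarro model]
{Quantitative homogenization of the Peierls--Nabarro model and a square-root law for the effective velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the periodic homogenization of the Peierls--Nabarro model of dislocation dynamics, a nonlocal equation depending periodically on $u/\ep$. First, we prove an algebraic rate of convergence in every dimension, for Lipschitz data and under a macroscopic load. The estimate holds across the depinning threshold, and it is optimal for loads of low regularity in time. Second, we find the optimal regularity of the effective velocity as a function of the stress: its signed square is locally Lipschitz, uniformly over all slopes. This square-root law needs no nondegeneracy or Diophantine condition, and it is what makes the rate algebraic.
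\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the limit $\ep\to0$ in the Peierls--Nabarro model
\begin{equation}\label{e}
\begin{cases}
u^\ep_t=\I[u^\ep]+f\big(\frac{x}{\ep},\frac{u^\ep}{\ep}\big)+\sigma(x,t)&\text{for } x\in\R^n,\ t>0,\\
u^\ep(x,0)=\varphi(x)&\text{for } x\in\R^n,
\end{cases}
\end{equation}
where $n\ge1$ and $\I$ is the anisotropic half-Laplacian
\[
\I[\phi](x)=\frac12\int_{\R^n}\big(\phi(x+z)+\phi(x-z)-2\phi(x)\big)K(z)\,dz,
\qquad K(z)=\frac{g(z/|z|)}{|z|^{n+1}}.
\]
The transition layers of $u^\ep$ are dislocations, and $\I[u^\ep]$ is the elastic stress they generate. The function $f$ represents the lattice and the obstacles, the classical choice being $f(y,r)=b(y)-A\sin2\pi r$. The function $\sigma$ is an applied load. Our standing assumptions, with constants $M\ge1$ and $\beta\in(0,1]$, are
\begin{itemize}
\item[(H1)] $g$ is continuous, positive and even on the unit sphere;
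\item[(H2)] $f=f(y,r)$ is $\Z^{n+1}$-periodic, and $\|f\|_{W^{1,\infty}}+\|f_r\|_{W^{1,\infty}}\le M$;
\item[(H3)] $|\sigma|\le M$ and $|\sigma(x,t)-\sigma(x',t')|\le M(|x-x'|+|t-t'|^\beta)$;
\item[(H4)] $\varphi(x)-p_0\cdot x\in W^{1,\infty}(\R^n)$ for some $p_0\in\R^n$.
\end{itemize}
We consider viscosity solutions that differ from $\varphi$ by a bounded function on each strip $\R^n\times[0,T]$; see Appendix \ref{app}.

For $p\in\R^n$ and $F\in\R$, let $w$ solve $w_t=\I[w]+f(y,w)+F$ with $w(y,0)=p\cdot y$. The \emph{effective velocity} is
\begin{equation}\label{Vdef}
\V(p,F):=\lim_{t\to\infty}\frac{w(y,t)}{t},
\end{equation}
and the effective problem is the plastic flow rule
\begin{equation}\label{e0}
\begin{cases}
u_t=\V\big(Du,\I[u]+\sigma(x,t)\big)&\text{for } x\in\R^n,\ t>0,\\
u(x,0)=\varphi(x)&\text{for } x\in\R^n.
\end{cases}
\end{equation}

Homogenization with $u/\ep$-periodic dependence was introduced, with dislocations in mind, by Imbert and Monneau \cite{IM} and Imbert, Monneau and Rouy \cite{IMR}; see also \cite{B,FIM}. For local first-order equations, Achdou and Patrizi \cite{AP} adapted the method of \cite{CDI} to obtain the rate $O(\ep^{1/3})$. For convex Hamiltonians, Mitake, Ni and Tran \cite{MNT} obtained the optimal rate $O(\ep)$ by extending the curve surgery of \cite{TY}. Their equation comes from a nonlocal dislocation model after the elastic interaction is discarded \cite[Appendix B]{MNT}. With that interaction there is no optimal control formula to work with.

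For \eqref{e} without the load, Monneau and Patrizi \cite{MP} proved that $u^\ep\to u$ and that $\V$ is continuous; see \cite{PV} for other fractional orders. These results are qualitative. Rates are known for some nonlocal equations without $u/\ep$-dependence (see \cite{CRT} and its references), but we have found none in the literature for \eqref{e}. Our first result provides one.

\begin{thm}\label{thm1}
Assume {\rm(H1)--(H4)}, and let $u^\ep$ and $u$ solve \eqref{e} and \eqref{e0}. For each $T>0$ there is $C=C(n,g,M,\beta,\varphi,T)$ such that, for $\ep\in(0,\frac12)$,
\begin{equation}\label{rate}
\|u^\ep-u\|_{L^\infty(\R^n\times[0,T])}\le C\Big(\ep^{\frac{\beta}{2+\beta}}+\ep^{\theta}|\log\ep|\Big),
\end{equation}
with $\theta=\frac18$. If $\sigma$ does not depend on $x$, then \eqref{rate} holds with $\theta=\frac17$. If in addition $\varphi$ is affine, the second term can be dropped.
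\end{thm}

In particular, the rate without a load is $O(\ep^{1/7}|\log\ep|)$.

The main obstacle is absent from the local theory. Replacing $u$ by its tangent plane creates an error in the \emph{stress} $\I[u]$, and the stress enters \eqref{e0} through $\V$. So one needs a good modulus of continuity for $\V(p,\cdot)$. This function typically vanishes on an interval of stresses, where the dislocations are pinned, and need not be Lipschitz at its endpoints. An argument based on Gronwall's inequality yields only a logarithmic modulus, as it does for ordinary differential equations \cite{IbM}. Our second result gives the optimal modulus. Set
\[
\Psi(c):=\int_0^c\min\{|s|,1\}\,ds,
\]
so that $\Psi(c)=\frac12c|c|$ for $|c|\le1$.

\begin{thm}\label{thm2}
Assume {\rm(H1), (H2)}. There is $C=C(n,g,M)$ such that, for all $p\in\R^n$ and $F<F'$,
\begin{equation}\label{sqrt}
0\le\Psi\big(\V(p,F')\big)-\Psi\big(\V(p,F)\big)\le C(F'-F).
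\end{equation}
Consequently, for all $p,p'\in\R^n$, $F,F'\in\R$ and $\delta\in(0,\frac12]$,
\begin{align}
|\V(p,F')-\V(p,F)|&\le C\big(|F'-F|^{1/2}+|F'-F|\big),\label{holF}\\
|\V(p',F)-\V(p,F)|&\le C(\delta|\log\delta|)^{1/3}\quad\text{if }|p'-p|\le\delta.\label{holp}
\end{align}
\end{thm}

Thus the velocity just above a depinning threshold $F_c(p)$ is at most $C\sqrt{F-F_c(p)}$, for every medium and every slope, rational or not.

For a scalar equation $\dot u=f(u)+F$, such a bound follows from Glaeser's inequality $|h'|^2\le 2\|h''\|_\infty h$ for $h\ge0$. Graczyk \cite{G} proved the corresponding H\"older bound for rotation numbers in smooth families of circle diffeomorphisms. Dirr and Yip \cite{DY} obtained a square-root law at the threshold for a semilinear heat equation with zero slope, under a nondegeneracy condition. Theorem \ref{thm2} is an infinite-dimensional statement with no such condition, and its constant does not deteriorate as the denominator of $p$ grows.

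To prove it, we write the derivative of the stress with respect to the velocity as the pairing of a pulsating wave with its adjoint eigenfunction $\zeta$. This is the usual linear response formula. The new step is Lemma \ref{key}, which bounds the pairing from below by testing the adjoint equation against the minimum of $\zeta$ over a moving time window. For Theorem \ref{thm1} we combine this with two known devices: doubling of variables as in \cite{CDI,AP}, and the twisting of correctors in time, introduced in \cite{IM} and described for \eqref{e} in \cite[Section 3]{MP}.

The exponents $\frac12$ in \eqref{holF} and $\frac{\beta}{2+\beta}$ in \eqref{rate} cannot be improved.

\begin{thm}\label{thm3}
Let $f(y,r)=1-\cos2\pi r$ and $\varphi=0$. Then $\V(0,F)=\sqrt{F(F+2)}$ for $F\ge0$. Moreover, for each $\beta\in(0,1]$ there is $c_0>0$ with the following property. For every small $\ep$, some load $\sigma=\sigma(t)$ satisfying {\rm(H3)} with $M=2$ gives
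\[
u(x,1)-u^\ep(x,1)\ge c_0\,\ep^{\frac{\beta}{2+\beta}}\quad\text{for all }x\in\R^n.
\]
\end{thm}

Hence \eqref{rate} is optimal over the class (H3) when $\beta<\frac27$. For loads $\sigma(t)$ it is optimal when $\beta<\frac13$, and for every $\beta$ if the data are affine. We do not claim that $\theta$ is optimal. Unlike \cite{MP}, we take the obstacles to be independent of time, and we assume $f_r$ to be Lipschitz. If $f$ is merely Lipschitz, no algebraic rate holds (Remark \ref{lip}).

\bigskip
\noindent\textbf{Organization of the paper.}
Section \ref{s2} constructs pulsating waves and estimates the error made in bending them. Theorems \ref{thm2} and \ref{thm1} are proved in Sections \ref{s3} and \ref{s4}. Section \ref{s5} contains the proof of Theorem \ref{thm3} and some further remarks. Appendix \ref{app} records the standard linear estimates and comparison principles that we use.

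\section{Pulsating waves and twisted correctors}\label{s2}

In Sections \ref{s2} and \ref{s3}, $C$ depends only on $n,g,M$. We write $\I=\I_\rho+\I^\rho$, where the two operators are the integrals over $|z|<\rho$ and $|z|\ge\rho$, and we set
\[
\cN[V]:=V_t-\I[V]-f(y,V).
\]
Note that $\cN[V+j]=\cN[V]$ for $j\in\Z$. We prescribe the slope $p\in\R^n$ and the speed $c\ne0$, and look for the stress. Let $\ell(y,t):=p\cdot y+ct$. A bar denotes the time average of a function with period $1/|c|$.

\begin{prop}\label{wave}
There exist a number $\Sigma=\Sigma(p,c)$ and a classical solution $U$ of $\cN[U]=\Sigma$ in $\R^n\times\R$ such that
\begin{gather}
U(y,t+1/c)=U(y,t)+1,\qquad U(y+k,t)=U(y,t+p\cdot k/c)\quad\text{for }k\in\Z^n,\label{hull}\\
|U-\ell|\le C,\qquad |\Sigma-c|\le M.\label{bdd}
\end{gather}
The function $v:=U_t/c$ satisfies
\begin{equation}\label{v}
v>0,\qquad \ol v=1,\qquad \|v\|_{C^{1/2}(\R^n\times\R)}\le C(1+1/|c|).
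\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1.} For $\lambda\in(0,1)$, consider
\begin{equation}\label{disc}
\cN[U]=\lambda(\ell-U)\quad\text{in }\R^n\times\R.
\end{equation}
The functions $U^\pm:=\ell-(c\mp M)/\lambda$ are a supersolution and a subsolution. The solution of \eqref{disc} that equals $U^+$ at time $s$ decreases as $s\downarrow-\infty$. By \eqref{schauder}, it converges to a classical solution $U_\lambda$ with $U^-\le U_\lambda\le U^+$. By comparison, $U_\lambda$ lies above every subsolution $V\le U^+$ with $V-\ell$ bounded.

The maps $V\mapsto V(y,t+1/c)-1$ and $V\mapsto V(y+k,t-p\cdot k/c)$ preserve \eqref{disc} and $U^\pm$, so $U_\lambda$ satisfies \eqref{hull}. If $ch\ge0$, then $U_\lambda(y,t-h)$ is a subsolution below $U^+$, hence below $U_\lambda$. Thus $c\,\partial_tU_\lambda\ge0$. Monotonicity and \eqref{hull} give
\begin{equation}\label{osc}
|U_\lambda(y,t+h)-U_\lambda(y,t)-ch|\le1\quad\text{for all }h\in\R.
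\end{equation}

\smallskip\noindent\textbf{Step 2.} Let $W:=U_\lambda-\ell$. By \eqref{hull}, $\ol W$ is $\Z^n$-periodic, and by \eqref{osc}, $|W-\ol W|\le1$. Since $|c+\lambda W|\le M$, averaging \eqref{disc} in time gives $|\I[\ol W]|\le2M$. With the kernel $P_t$ of Appendix \ref{app}, this implies $|\ol W-P_1*\ol W|\le2M$. The periodization of $P_1$ is bounded below by some $\delta>0$, so
\[
\operatorname{osc}\ol W\le(1-\delta)\operatorname{osc}\ol W+4M.
\]
Hence $|W-W_0|\le C$, where $W_0:=\ol W(0)$.

The translate $U_\lambda(y,t-W_0/c)$ is therefore within $C$ of $\ell$, and it solves $\cN=-\lambda W_0+O(\lambda)$. By \eqref{schauder}, a subsequence converges as $\lambda\to0$ to a classical solution $U$ of $\cN[U]=\Sigma$. The limit satisfies \eqref{hull}, \eqref{bdd}, \eqref{osc} and $v\ge0$, and $v$ is bounded.

\smallskip\noindent\textbf{Step 3.} By \eqref{hull}, $\ol v=1$. Differentiating the equation in $t$ gives
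\begin{equation}\label{lin}
\cL v:=v_t-\I[v]-av=0,\qquad a(y,t):=f_r(y,U(y,t)).
\end{equation}
As $|a|\le M$, we have $v(\cdot,t)\ge e^{-Ms}P_s*v(\cdot,t-s)$ for $s>0$, so $v>0$. Also $\|v\|_{C^{1/2}}\le C\|v\|_\infty$ by \eqref{schauder}. By \eqref{osc}, the mean of $v(y,\cdot)$ over an interval of length $h$ is at most $1+1/(|c|h)$. Hence
\[
\|v\|_\infty\le Ch^{1/2}\|v\|_\infty+1+\frac1{|c|h}.
\]
Choosing $h$ with $Ch^{1/2}=\frac12$ proves \eqref{v}.
\end{proof}

The next lemma shows that $\Sigma(p,c)$ is unique. It is also our means of computing it.

\begin{lem}\label{test}
Let $V-\ell$ be bounded on $\R^n\times\R$. If $\cN[V]\ge F$, then $\Sigma(p,c)\ge F$. If $\cN[V]\le F$, then $\Sigma(p,c)\le F$.
\end{lem}

\begin{proof}
For $c'\ne0$, the function $U'(y,t):=U(y,c't/c)$ satisfies
\begin{equation}\label{dil}
\cN[U']=\Sigma(p,c)+(c'-c)\,v(y,c't/c).
\end{equation}
Suppose $\cN[V]\ge F>\Sigma(p,c)$. Then $\cN[U']\le F$ for some $c'>c$. For a large integer $j$, we have $U'-j\le V$ at $t=0$, and hence for all $t>0$. This contradicts $c'>c$. The second claim is proved in the same way.
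\end{proof}

Applying Lemma \ref{test} at speed $c'$ to \eqref{dil}, we find
\begin{equation}\label{monoc}
0\le\Sigma(p,c')-\Sigma(p,c)\le C(1+1/|c|)(c'-c)\quad\text{for all nonzero }c<c'.
\end{equation}

We now bend the wave. For $\phi(y,t)$ of class $C^2$ in $y$ and $C^1$ in $t$, define
\[
U^\phi(y,t):=U\Big(y,t+\frac{\phi(y,t)}{c}\Big).
\]
By \eqref{bdd}, $|U^\phi-\ell-\phi|\le C$.

\begin{lem}\label{twist}
Let $0<\gamma\le\min\{|c|,\frac12\}$ and $R\in[1,\infty]$, with $\phi$ affine if $R=\infty$. Suppose that $|D\phi|+|D^2\phi|\le\gamma$ on $B_{1/\gamma}(y)\times\{t\}$, and let $t':=t+\phi(y,t)/c$. Then, at $(y,t)$,
\begin{multline*}
\Big|U^\phi_t-\I_R[U^\phi]-f(y,U^\phi)-\Sigma(p,c)-v(y,t')\phi_t+\I_R[\phi]\Big|\\
\le C\Big(1+\frac1{|c|}\Big)\gamma|\log\gamma|+\frac CR.
\end{multline*}
\end{lem}

\begin{proof}
We have $U^\phi_t=U_t(y,t')+v(y,t')\phi_t$, and $|\I^R[U]|\le C/R$ by \eqref{bdd}. It remains to estimate
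\[
\I_R[U^\phi](y,t)-\I_R[U](y,t')-\I_R[\phi](y,t)=\frac12\int_{|z|<R}\big(e(z)+e(-z)\big)K(z)\,dz.
\]
Here, with $h(z):=\phi(y+z,t)-\phi(y,t)$,
\begin{align*}
e(z)&:=U\big(y+z,t'+h(z)/c\big)-U(y+z,t')-h(z)\\
&=h(z)\int_0^1\big(v(y+z,t'+sh(z)/c)-1\big)\,ds.
\end{align*}
Put $\Theta:=1+1/|c|$. For $|z|\le1$, we have $|h(z)|\le\gamma|z|\le|c||z|$ and $|h(z)+h(-z)|\le\gamma|z|^2$. So \eqref{v} gives $|e(z)+e(-z)|\le C\Theta\gamma|z|^{3/2}$. For $1\le|z|\le1/\gamma$, we have $|e(z)|\le C\Theta\gamma|z|$. For all $z$, \eqref{osc} gives $|e(z)|\le1$. The three regions contribute at most $C\Theta\gamma$, $C\Theta\gamma|\log\gamma|$ and $C\gamma$.
\end{proof}

Take $\phi=(p'-p)\cdot y$ and $R=\infty$, and apply Lemma \ref{test} at slope $p'$. This gives
\begin{equation}\label{contp}
|\Sigma(p',c)-\Sigma(p,c)|\le C(1+1/|c|)\,\delta|\log\delta|
\quad\text{if }|p'-p|\le\delta\le\min\{|c|,\tfrac12\}.
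\end{equation}

Finally, the limit \eqref{Vdef} exists, and
\begin{equation}\label{inv}
\V(p,F)=\sup\{c\ne0:\Sigma(p,c)<F\}.
\end{equation}
Indeed, the supremum is finite by \eqref{bdd}. By \eqref{monoc}, the waves of smaller speed are subsolutions of $\cN=F$, and those of larger speed are supersolutions. Comparing $w$ with their integer shifts proves the claim. In particular, $\V$ is nondecreasing in $F$, $|\V(p,F)-F|\le M$, and for $c\ne0$,
\begin{equation}\label{rel}
c<\V(p,F)\ \Rightarrow\ \Sigma(p,c)<F,\qquad c>\V(p,F)\ \Rightarrow\ \Sigma(p,c)\ge F.
\end{equation}

\section{Proof of Theorem \ref{thm2}}\label{s3}

\subsection{The adjoint eigenfunction}
In this subsection, $c>0$ and $qp\in\Z^n$ for some positive integer $q$. By \eqref{hull}, the functions $a$ and $v$ in \eqref{lin} are defined on the torus
\[
(\R^n/q\Z^n)\times(\R/c^{-1}\Z).
\]
We denote the average over this torus by $\av{\cdot}$.

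The period map of $\cL$ on $C(\R^n/q\Z^n)$ is compact and strongly positive, and $v(\cdot,0)$ is a positive fixed point. By the Krein--Rutman theorem, $1$ is its principal eigenvalue and is simple. Hence there is a unique function $\zeta>0$ on the torus with
\begin{equation}\label{adj}
\zeta_t+\I[\zeta]+a\zeta=0,\qquad\av{\zeta}=1.
\end{equation}
By the Fredholm alternative, $\cL\xi=h$ has a solution on the torus whenever $h\in C^{1/2}$ and $\av{h\zeta}=0$. Since $a$ is Lipschitz, $\zeta$ and $\xi$ belong to $C^{1,1/2}$. The quantity to be estimated is
\[
m:=\av{v\zeta}.
\]

\begin{lem}\label{resp}
The function $\Sigma(p,\cdot)$ is differentiable at $c$, and its derivative is $m$.
\end{lem}

\begin{proof}
Solve $\cL\xi=m-v$. For small $\delta$, set
\[
V(y,t):=(U+\delta\xi)\big(y,(1+\delta/c)t\big).
\]
Then $V-p\cdot y-(c+\delta)t$ is bounded, and
\[
\cN[V]=\Sigma(p,c)+\delta v+\delta\cL\xi+O(\delta^2)=\Sigma(p,c)+\delta m+O(\delta^2)
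\]
uniformly. By Lemma \ref{test}, $\Sigma(p,c+\delta)=\Sigma(p,c)+\delta m+O(\delta^2)$.
\end{proof}

The following is the central estimate of the paper. Its constant does not depend on $q$.

\begin{lem}\label{key}
We have $m\ge\min\{c,1\}/C$.
\end{lem}

\begin{proof}
\textbf{Step 1.} We first bound the time average of $\zeta$. By \eqref{hull}, the coefficient $a$ is invariant under $(y,t)\mapsto(y+k,t-p\cdot k/c)$ for $k\in\Z^n$. By uniqueness, so is $\zeta$. Thus $\ol\zeta$ is $\Z^n$-periodic and has mean $1$. Averaging \eqref{adj} in time gives $\I[\ol\zeta]\ge-M\ol\zeta$. Therefore, by \eqref{kernel},
\begin{equation}\label{zbar}
\ol\zeta\le e^MP_1*\ol\zeta\le C_0,\qquad C_0=C_0(n,g,M).
\end{equation}

\smallskip\noindent\textbf{Step 2.} For $S\in[0,1/c]$, define
\[
Z(y,t,S):=\min_{t-S\le s\le t}\zeta(y,s),\qquad E(S):=\av{(\zeta-Z)^2}.
\]
Both functions are Lipschitz, and $E(0)=0$. Let $s_*=s_*(y,t,S)$ be the largest minimizer, which is a measurable function.

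We have $Z(y,t+h,S)\le\zeta(y,s_*+h)$, with equality at $h=0$. Hence, almost everywhere,
\begin{equation}\label{Zt}
Z_t=\zeta_t(y,s_*).
\end{equation}
If $Z<\zeta(y,t)$, then $s_*<t$. For small $|h|$, the interval $[t-S,t+h]$ still contains $s_*$, so $Z(y,t+h,S+h)\le Z(y,t,S)$. It follows that $(\zeta-Z)(Z_t+Z_S)=0$ almost everywhere. Since $\av{ZZ_t}=0$, we obtain, for almost every $S$,
\begin{equation}\label{E'}
E'(S)=-2\av{(\zeta-Z)Z_S}=2\av{(\zeta-Z)Z_t}=2\av{\zeta Z_t}.
\end{equation}

\smallskip\noindent\textbf{Step 3.} The function $\zeta(\cdot,s_*)$ touches $Z(\cdot,t,S)$ from above at $y$. Hence
\[
\I^\rho[Z](y,t,S)\le\I^\rho[\zeta](y,s_*)\quad\text{for every }\rho>0.
\]
Multiply by $\zeta(y,t)$ and average, using the symmetry of $\I^\rho$ on the left. As $\rho\to0$, $\I^\rho[\zeta]\to\I[\zeta]$ uniformly, and we get
\[
\av{Z\,\I[\zeta]}\le\av{\zeta\,\I[\zeta](y,s_*)}.
\]
By \eqref{adj} and an integration by parts in $t$, the left side equals $\av{\zeta Z_t}-\av{aZ\zeta}$. By \eqref{adj} and \eqref{Zt}, the right side equals $-\av{\zeta Z_t}-\av{a(y,s_*)Z\zeta}$. Together with \eqref{E'}, this yields
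\begin{equation}\label{Ea}
E'(S)\le\big\langle\big(a(y,t)-a(y,s_*)\big)Z\zeta\big\rangle.
\end{equation}

Here we use that $f_r$ is Lipschitz, which gives $|a_t|\le Mcv$. Since $Z\le\zeta(y,s)$ for every $s$ in the window, and the window is no longer than a period,
\[
|a(y,t)-a(y,s_*)|\,Z\le Mc\int_{t-S}^tv(y,s)\zeta(y,s)\,ds\le M\,\ol{v\zeta}(y).
\]
The last expression does not depend on $t$. So \eqref{Ea} and \eqref{zbar} give
\[
E'(S)\le M\av{\ol{v\zeta}\;\ol\zeta}\le MC_0m,
\qquad\text{and hence}\qquad E(1/c)\le\frac{MC_0m}{c}.
\]

\smallskip\noindent\textbf{Step 4.} For $S=1/c$, we have $Z=\min_s\zeta(y,s)$. Because $\ol v=1$, this is at most $\ol{v\zeta}(y)$, and so $\av Z\le m$. By the Cauchy--Schwarz inequality,
\[
1=\av Z+\av{\zeta-Z}\le m+\Big(\frac{MC_0m}{c}\Big)^{1/2}.
\]
We conclude that $m\ge\min\{\frac12,\frac{c}{4MC_0}\}$.
\end{proof}

\subsection{The square-root law}

\begin{prop}\label{strict}
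For all $p\in\R^n$ and all nonzero $c<c'$,
\begin{equation}\label{str}
\Sigma(p,c')-\Sigma(p,c)\ge\frac1C\big(\Psi(c')-\Psi(c)\big).
\end{equation}
\end{prop}

\begin{proof}
For rational $p$ and $0<c<c'$, this follows from Lemmas \ref{resp} and \ref{key}. Replacing $f(y,r)$ by $-f(y,-r)$ changes $\Sigma(p,c)$ into $-\Sigma(-p,-c)$, which gives the case $c<c'<0$. If $c<0<c'$, we add the inequalities on $[c,-\delta]$ and $[\delta,c']$, use \eqref{monoc} on $[-\delta,\delta]$, and let $\delta\to0$. The constant is independent of $p$, so \eqref{contp} extends \eqref{str} to all slopes.
\end{proof}

We will use an elementary bound. If $l=c'-c>0$ and $\hat c$ lies within distance $l$ of $[c,c']$, then
\begin{equation}\label{elem}
\Psi(c')-\Psi(c)\ge\frac lC\min\{|\hat c|+l,1\}.
\end{equation}
Indeed, $|s|\ge l/4$ on at least half of $[c,c']$, and $|s|\ge|\hat c|/2$ on all of it when $|\hat c|\ge4l$.

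\begin{proof}[Proof of Theorem \ref{thm2}]
Let $c<c'$ be nonzero numbers strictly between $\V(p,F)$ and $\V(p,F')$. By \eqref{rel}, $F\le\Sigma(p,c)$ and $\Sigma(p,c')<F'$. So \eqref{str} gives $\Psi(c')-\Psi(c)\le C(F'-F)$. This proves \eqref{sqrt}, and \eqref{holF} follows from \eqref{elem}.

For \eqref{holp}, put $\eta:=(\delta|\log\delta|)^{1/3}\in[\delta,1]$. Choose $c\in(\V(p,F),\V(p,F)+3\eta)$ with $|c|\ge\eta$. By \eqref{rel} and \eqref{contp}, $\Sigma(p',c)\ge F-C\eta^2$. Hence $\V(p',F-C\eta^2)\le c$ by \eqref{inv} and \eqref{monoc}. Now \eqref{holF} gives $\V(p',F)\le\V(p,F)+C\eta$, and we may exchange $p$ and $p'$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{s4}

In this section $C$ may also depend on $\beta$, $\varphi$ and $T$. It suffices to bound $u^\ep-u$ from above, since $-u^\ep$ solves a problem of the same form. By \eqref{bar}, we may assume that $\ep$ is small.

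\subsection{General data}
A bounded $C^\beta$ function with $\beta>\frac12$ is also $C^{1/2}$, and the resulting term $\ep^{1/5}$ is absorbed by the second term of \eqref{rate}. So we may assume $\beta\le\frac12$. Set
\[
\Lambda:=|\log\ep|,\qquad\eta:=\ep^{\frac{\beta}{2+\beta}}+\ep^\theta\Lambda,\qquad\tau:=\eta^{2/\beta}.
\]
Let $\kappa:=\eta^2/\Lambda$ when $\theta=\frac18$, and $\kappa:=\eta/\Lambda$ when $\theta=\frac17$ and $\sigma=\sigma(t)$. Finally, let
\[
\rho:=\sqrt{\ep\kappa},\qquad\gamma:=\frac\rho\kappa=\frac\ep\rho.
\]
In both cases, for small $\ep$,
\begin{equation}\label{par}
\ep\le\eta\tau,\qquad\ep\le\rho\le\kappa,\qquad\eta\Lambda\le1,\qquad\gamma\Lambda\le\eta^3,\qquad|\log\gamma|\le\Lambda.
\end{equation}

\noindent\textbf{Step 1. Doubling the variables.}
Let $A\ge20$ be a large constant. The constants $C$ below do not depend on $A$, and we take $\ep$ so small that $A\eta\le1$. Let $\mu\in(0,\gamma)$, $\chi(x):=(1+|x|^2)^{1/4}$, and
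\[
\Pi(d):=\frac{|d|^{1+\beta}}{(1+\beta)\eta}+\frac{\Lambda d^2}{2\eta^{1/\beta}}.
\]
On $(\R^n\times[0,T])^2$, the function
\[
\Phi(x,t,y,s):=u^\ep(x,t)-u(y,s)-\frac{|x-y|^2}{2\kappa}-\Pi(t-s)-A\eta t-\mu\chi(x)
\]
attains its maximum at some point $(\hat x,\hat t,\hat y,\hat s)$. Put
\[
\hat p:=\frac{\hat x-\hat y}{\kappa},\qquad\hat c:=\Pi'(\hat t-\hat s).
\]
Compare the maximum with the values at $(\hat y,\hat t,\hat y,\hat s)$ and $(\hat x,\hat s,\hat y,\hat s)$, and use the log-Lipschitz estimate \eqref{loglip}. This gives $|\hat x-\hat y|\le C\kappa\Lambda$ and $|\hat t-\hat s|\le C\eta^{1/\beta}\le C\eta^2$. Since also $|\hat c|\ge|\hat t-\hat s|^\beta/\eta$, we have
\begin{equation}\label{close}
|\hat x-\hat y|\le C\kappa\Lambda,\qquad|\hat t-\hat s|^\beta\le C\eta\min\{|\hat c|,1\}.
\end{equation}

Suppose that $\hat t\le\eta^{3/2}$. Then \eqref{bar} and \eqref{close} give $\max\Phi\le C\eta$. Hence
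\[
u^\ep-u\le C\eta+A\eta T+\mu\chi\quad\text{on }\R^n\times[0,T].
\]
If this case occurs for every $\mu$, we obtain \eqref{rate} by letting $\mu\to0$. It remains to show that $\hat t>\eta^{3/2}$ is impossible when $A$ is large. We assume it from now on. In particular, $\hat s>0$.

\smallskip\noindent\textbf{Step 2. The inequality for $u$.}
Let $F:=\I^\rho[u](\hat y,\hat s)+\sigma(\hat y,\hat s)$. Since $u$ is a supersolution of \eqref{e0} and $\rho/\kappa=\gamma$, we have $\hat c\ge\V(\hat p,F-C\gamma)$. Choose nonzero numbers
\[
c_1\in(\hat c,\hat c+\eta),\qquad c\in\big[\hat c+(\tfrac A2-2)\eta,\ \hat c+\tfrac A2\eta\big]\quad\text{with }|c|\ge\eta.
\]
By \eqref{rel},
\begin{equation}\label{Fup}
F\le\Sigma(\hat p,c_1)+C\gamma.
\end{equation}

\smallskip\noindent\textbf{Step 3. Touching $u^\ep$ with a bent wave.}
Define
\[
\psi(x,t):=\frac{|x-\hat y|^2}{2\kappa}+\Pi(t-\hat s)+A\eta t+\mu\chi(x)+\frac{|x-\hat x|^2}{\kappa}+\eta\sqrt{\tau^2+(t-\hat t)^2}.
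\]
Let $U$ be the wave of slope $\hat p$ and speed $c$. For $b\in\R$, define $\phi_b$ and $w_b$ by
\[
\ep\phi_b\Big(\frac x\ep,\frac t\ep\Big):=\psi(x,t)-\hat p\cdot x-ct+b,\qquad
w_b(x,t):=\ep U^{\phi_b}\Big(\frac x\ep,\frac t\ep\Big).
\]
Then $|w_b-\psi-b|\le C\ep$, and $w_b$ is Lipschitz in $b$, uniformly in $(x,t)$. So we can fix $b$ such that $u^\ep\le w_b$ on $\R^n\times[0,T]$, with equality at some point $(x_*,t_*)$. At this point $u^\ep-\psi$ is within $C\ep$ of its maximum. Using $\ep\le\eta\tau$, we deduce that
\begin{equation}\label{near}
|x_*-\hat x|\le C\rho,\qquad|t_*-\hat t|\le C\tau,\qquad\Phi(x_*,t_*,\hat y,\hat s)\ge\max\Phi-C\ep.
\end{equation}
In particular, $t_*>0$.

Over a distance $C\tau$, the function $\Pi'$ varies by at most
\[
C\tau^\beta/\eta+C\Lambda\tau\eta^{-1/\beta}\le C\eta.
\]
Thus $\psi_t(x_*,t_*)\ge\hat c+(A-C)\eta\ge c$ for large $A$. That is, $\partial_t\phi_b\ge0$ at $(x_*/\ep,t_*/\ep)$.

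Next, $|D\psi-\hat p|+\ep|D^2\psi|\le C\gamma$ on $B_\rho(x_*)$, and $\rho/\ep=1/\gamma$. By \eqref{par}, $C\gamma\le\eta\le|c|$. So Lemma \ref{twist} applies with $C\gamma$ in place of $\gamma$ and with $R=1/\gamma$. Since $v>0$ and $|\I_\rho[\psi]|\le C\gamma$, it gives, at $(x_*,t_*)$,
\[
\partial_tw_b-\I_\rho[w_b]-f\Big(\frac{x_*}{\ep},\frac{w_b}{\ep}\Big)\ge\Sigma(\hat p,c)-\frac{C\gamma\Lambda}{\eta}\ge\Sigma(\hat p,c)-C\eta^2.
\]
At the same point, $u^\ep=w_b$, $u^\ep_t\ge\partial_tw_b$ and $\I_\rho[u^\ep]\le\I_\rho[w_b]$. As $u^\ep$ solves \eqref{e} classically, we obtain
\begin{equation}\label{Flow}
\I^\rho[u^\ep](x_*,t_*)+\sigma(x_*,t_*)\ge\Sigma(\hat p,c)-C\eta^2.
\end{equation}

\smallskip\noindent\textbf{Step 4. Comparing the stresses.}
By \eqref{near}, for every $z\in\R^n$,
\[
\Phi(x_*+z,t_*,\hat y+z,\hat s)\le\Phi(x_*,t_*,\hat y,\hat s)+C\ep.
\]
Add these inequalities for $z$ and $-z$, and integrate against $\frac12K$ over $|z|\ge\rho$. Since $|\I^\rho[\chi]|\le C$,
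\[
\I^\rho[u^\ep](x_*,t_*)\le\I^\rho[u](\hat y,\hat s)+C\mu+C\ep/\rho\le\I^\rho[u](\hat y,\hat s)+C\gamma.
\]
By (H3), \eqref{close}, \eqref{near} and the choice of $\kappa$,
\[
|\sigma(x_*,t_*)-\sigma(\hat y,\hat s)|\le C\eta^2+C\eta\min\{|\hat c|,1\}.
\]
Combining these two bounds with \eqref{Fup} and \eqref{Flow}, we arrive at
\[
\Sigma(\hat p,c)-\Sigma(\hat p,c_1)\le C\eta\min\{|\hat c|+\eta,1\}.
\]
On the other hand, $c-c_1\ge A\eta/4$. So Proposition \ref{strict} and \eqref{elem} give
\[
\Sigma(\hat p,c)-\Sigma(\hat p,c_1)\ge\frac{A\eta}{C}\min\{|\hat c|+\eta,1\}.
\]
This is a contradiction for large $A$, and \eqref{rate} is proved.

\subsection{Affine data}
Let $\sigma=\sigma(t)$, let $\varphi$ be affine with slope $p$, and let $\beta\in(0,1]$. Then
\[
u(x,t)=\varphi(x)+\int_0^t\V(p,\sigma(s))\,ds.
\]
Put $\eta:=\ep^{\beta/(2+\beta)}$ and $\tau:=\eta^{2/\beta}=\ep/\eta$. By \eqref{holF}, the oscillation of $\V(p,\sigma)$ on a time interval $J$ of length $\tau$ is at most $C\eta$. Choose $c\ne0$ with
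\[
0<c-\max_J\V(p,\sigma)<\eta,
\]
and let $U$ be the wave of slope $p$ and speed $c$. By \eqref{rel}, the functions $\ep U(x/\ep,t/\ep)+\ep j$, $j\in\Z$, are supersolutions of \eqref{e} for $t\in J$. Take the lowest one that lies above $u^\ep$ at the start of $J$. By comparison and \eqref{bdd}, $\sup_x(u^\ep-u)$ increases by at most $C\ep+C\eta\tau\le C\eta\tau$ during $J$. Summing over the intervals that cover $[0,T]$ gives $u^\ep-u\le C\eta$. This completes the proof of Theorem \ref{thm1}. \qed

\section{Proof of Theorem \ref{thm3} and further discussions}\label{s5}

\begin{proof}[Proof of Theorem \ref{thm3}]
All the solutions involved are independent of $x$. For $F>0$,
\[
\frac1{\V(0,F)}=\int_0^1\frac{dr}{F+1-\cos2\pi r}=\frac1{\sqrt{F(F+2)}},
\]
while $\V(0,F)=0$ for $-2\le F\le0$. Define $\tau$ by $\tau^{1+\beta/2}=\ep/(2\pi)$, and let
\[
h:=\tau^\beta,\qquad\sigma(t):=h\Big(\sin\frac t\tau-\frac12\Big),\qquad z(t):=\ep-h\tau\cos\frac t\tau.
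\]
The load satisfies (H3) with $M=2$. Since
\[
f(z/\ep)\le2\pi^2(h\tau/\ep)^2=h/2,
\]
we have $z'\ge f(z/\ep)+\sigma$. Also $z(0)\ge0$. Hence $u^\ep\le z\le2\ep$. However, $\sigma\ge h/4$ on a fixed fraction of $[0,1]$, so
\[
u(x,1)=\int_0^1\V(0,\sigma(t))\,dt\ge\frac{\sqrt h}{C}\ge\frac1C\,\ep^{\frac{\beta}{2+\beta}}.\qedhere
\]
\end{proof}

\begin{rem}\label{lip}
For the Lipschitz function $f(r)=\operatorname{dist}(r,\Z)$ and $F>0$, one finds
\[
\frac1{\V(0,F)}=2\log\Big(1+\frac1{2F}\Big),
\]
so $\V$ is not H\"older continuous. Take $h=\tau=\ep/2$ in the proof above. The load is then Lipschitz, uniformly in $\ep$, and $z$ is again a supersolution. The error at time $1$ is at least $1/(C|\log\ep|)$. Thus both Theorems \ref{thm1} and \ref{thm2} fail for $f$ that is only Lipschitz. Logarithmic estimates for Lipschitz ordinary differential equations go back to \cite{IbM}.
\end{rem}

\begin{rem}
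Apart from \eqref{zbar}, the proof of Lemma \ref{key} uses only the symmetry of $\I$ and its maximum principle. It therefore applies to the periodic sliding states of the overdamped Frenkel--Kontorova chain
\[
\dot u_i=u_{i+1}-2u_i+u_{i-1}+f(u_i)+F.
\]
There $\ol\zeta$ is constant, so $C_0=1$ for every rational mean spacing.
\end{rem}

Two questions remain open. The first is the optimal exponent in \eqref{rate} for smooth loads or no load. The loss in our proof comes mainly from the factor $1/|c|$ in Lemma \ref{twist}. The second is whether Theorem \ref{thm2} holds for the time-periodic obstacles allowed in \cite{MP}. In that case the wave cannot be translated continuously in time, and Lemmas \ref{twist} and \ref{key} both rely on this symmetry.

\appendix

\section{Linear estimates and the comparison principle}\label{app}

Let $P_t(x)=t^{-n}P_1(x/t)$ be the heat kernel of $\I$. By (H1) and \cite{CK},
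\begin{equation}\label{kernel}
C^{-1}(1+|x|)^{-n-1}\le P_1(x)\le C(1+|x|)^{-n-1}.
\end{equation}
Since $g$ is bounded below, $P_1$ is the convolution of a Poisson kernel with a probability measure. Hence
\[
\|DP_t\|_{L^1}+\|\partial_tP_t\|_{L^1}\le C/t.
\]
Let $\alpha\in(0,1)$, and let $z$ be a bounded solution of $z_t-\I[z]=h$ in $\R^n\times(-1,0]$. Then (see, e.g., \cite{FR}), with the norms on the left taken over $\R^n\times[-\frac12,0]$,
\begin{equation}\label{schauder}
\|z\|_{C^\alpha}\le C_\alpha(\|z\|_\infty+\|h\|_\infty),\qquad
\|z\|_{C^{1,\alpha}}\le C_\alpha(\|z\|_\infty+\|h\|_{C^\alpha}).
\end{equation}

The semilinear equations \eqref{e}, \eqref{disc} and $\cN=F$ are Lipschitz in the unknown. They therefore satisfy the comparison principle for functions that differ from a fixed affine function by a function bounded on strips. They are solved by Duhamel's formula, and by \eqref{schauder} their solutions are classical for positive times.

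For \eqref{e0} we use the usual definition of viscosity solutions \cite{BI}. If $\phi$, of class $C^2$ in $x$ and $C^1$ in $t$, touches a supersolution $u$ from below in $\R^n\times(0,T]$, then at the contact point
\[
\phi_t\ge\V\big(D\phi,\I_\rho[\phi]+\I^\rho[u]+\sigma\big)\quad\text{for every }\rho>0.
\]
By Theorem \ref{thm2}, $\V$ is uniformly continuous and nondecreasing in $F$. The comparison principle then follows by the standard doubling argument \cite{BI,MP}, and Perron's method gives a unique solution.

Write $P_t\varphi:=p_0\cdot x+P_t*(\varphi-p_0\cdot x)$ and $\omega(d):=d\log(e+1/d)$. By \eqref{kernel}, $|P_t\varphi-\varphi|\le C\omega(t)$. Since $|f|\le M$ and $|\V(p,F)-F|\le M$, the functions $P_t\varphi\pm2Mt$ are barriers for both \eqref{e} and \eqref{e0}. Thus
\begin{equation}\label{bar}
|u^\ep(x,t)-\varphi(x)|+|u(x,t)-\varphi(x)|\le C\omega(t).
\end{equation}
Finally, $|u^\ep_t-\I[u^\ep]|\le2M$, and a shift of size $d$ in space or time changes $P_s$ by at most $C\min\{1,d/s\}$ in $L^1$. Duhamel's formula therefore gives, on $\R^n\times[0,T]$ and uniformly in $\ep$,
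\begin{equation}\label{loglip}
|u^\ep(x,t)-u^\ep(x',t')|\le C\,\omega\big(|x-x'|+|t-t'|\big).
\end{equation}

\end{document}
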